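\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ln}{Ln}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\DD{\mathbb D}
\def\ii{\mathrm i}
\def\Size{\mathfrak s}
\def\Gr{\mathfrak G}
\def\Nb{\mathcal N}
\def\LW{\mathcal W}
\def\wt{\widetilde}
\def\narrow{\mathrm{narrow}}

\begin{document}
\title{On the parameters and the number of asymptotic sequences of resonances for point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
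\maketitle

\begin{abstract}
We determine the asymptotic sequences of resonances for every configuration $Y$ of $N\ge2$ point interactions in $\RR^3$ and all complex strength parameters. The sequences correspond to the exponentially growing eigenvalues of a real symmetric matrix that depends only on $Y$. They follow the branches of the Lambert function up to an error with power decay. In particular, their parameters are real, and neither these parameters nor the effective size depend on the strengths. The number of sequences, previously known to be at least $2$, is always at least $c\sqrt N$. It is of the optimal order $N$ for coplanar centers and for centers with boundedly many on each conic. We also give a criterion for Weyl-type asymptotics, find the sharp lower bound for the ratio of the effective size to the size, and decide which symmetry groups force a larger density of narrow resonances.
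\end{abstract}

{\small\noindent MSC-classes: 35B34, 35P20, 35J10, 15A18, 52C10
\tableofcontents}

\section{Introduction}

\subsection{Goals and related studies}

Let $H_{a,Y}$ be the Schr\"odinger operator in $L^2(\RR^3)$ with point interactions of strengths $a=(a_j)_{j=1}^N\in\CC^N$ at distinct centers $Y=\{y_j\}_{j=1}^N$, $N\ge2$ (see \cite{AGHH12,AK17}). Denote its multiset of resonances by $\Sigma(H_{a,Y})$, and put $d_{ij}=|y_i-y_j|$. For $m\in\{0,2,3,\dots,N\}$, the \emph{$m$-size} $\Size_m$ of $Y$ is the maximum of $\sum_jd_{j\sigma(j)}$ over the permutations $\sigma$ that move exactly $m$ indices \cite{AK19}.

Lipovsk\'y and Lotoreichik \cite{LL17} showed that the number of resonances with $|k|\le R$ is $W(a,Y)R/\pi+O(1)$, where the \emph{effective size} $W(a,Y)$ is at most $\Size_N$. The asymptotics is of \emph{Weyl type} if $W(a,Y)=\Size_N$. This holds for generic $Y$ \cite{AK18} and for almost every $Y$ \cite{AK19r}.

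The finer structure was found by Albeverio and Karabash \cite[Theorem 3.4]{AK19}, following the examples with two and three centers in \cite{AH84}. They proved that, apart from a finite set, $\Sigma(H_{a,Y})$ consists of two-sided sequences with the asymptotics
\begin{equation}\label{e:old}
k^\pm_{n,j,t}/\mu_n=\pm2\pi t-\ii\Ln t\mp\pi/2-\ii\Ln(2\pi\mu_n)+\ii\Ln\omega_{n,j}+o(1),\quad t\to+\infty .
\end{equation}
Here $1\le n\le M$, $1\le j\le r_n$, $\mu_1>\dots>\mu_M=1/\diam Y$, and $\omega_{n,j}\in\CC\setminus\{0\}$. The number of sequences satisfies $2\le\sum r_n\le N$. The parameters come from the terms of a determinant that survive cancellation, and these cancellations were not controlled in general. As a result, several questions remained.

\begin{itemize}
\item[(Q1)] Do the parameters depend on $a$? The $\mu_n$ do not when $Y$ is generic \cite[Theorem 4.3]{AK19}. The effective size does not when only equal strengths are compared \cite{LL17}. For $W(a,Y)$ in general, the question is posed in \cite[Section 2]{AK18}.
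\item[(Q2)] How are the $\mu_n$ computed for arbitrary $Y$, and do the $m$-sizes suffice? Which $Y$ are non-Weyl, and are there such $Y$ for every $N>4$? See \cite[Section 1.2]{AK19} and \cite[Section 1]{LL17}.
\item[(Q3)] Can cancellations keep the number of sequences bounded as $N\to\infty$?
\item[(Q4)] Does a rich symmetry group of $Y$ force $r^\narrow:=r_M$ to exceed $2$, as suggested in \cite[Section 5]{AK19}?
\end{itemize}

The goal of this paper is to answer these questions.

Several logarithmic sequences also occur for singular potentials on the line \cite{DMW22,B23,C26}. For point interactions in $\RR^3$, resonances along one logarithmic curve were computed by Zerzeri \cite[Appendix A]{Ze01}. We know that appendix only from its description in \cite{DMW22}, and we claim no priority for the elementary Proposition \ref{p:narrow} on the narrowest sequences.

\subsection{Main results and methods}

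The main result is Theorem \ref{t:main}. We do not expand the characteristic determinant. Instead we diagonalize the matrix $G(s)$ with off-diagonal entries $e^{sd_{ij}}/d_{ij}$ for real $s\to+\infty$, where it is real symmetric. The strengths are then a bounded perturbation, whatever cancellations occur. Each eigenvalue of the form $(c+o(1))e^{\ell s}$ with $\ell>0$ and $c\neq0$ produces one sequence, with $\mu=1/\ell$ and $\omega=c$. This answers (Q1) in the negative and gives a rule for all $\mu_n$. The remainder $o(1)$ in \eqref{e:old} becomes $O(t^{-\varepsilon})$, and the number of exceptional resonances is found exactly. The link between growth rates of singular values and of minors is a general fact, cf.\ \cite{KM22}.

Section \ref{s:geom} treats (Q2). The $m$-sizes do not determine the $\mu_n$, and Theorem \ref{t:balls} says exactly when they give the correct values. That theorem applies the assignment scaling of Akian, Bapat, and Gaubert \cite{ABG04,ABG16}. Theorem \ref{t:range} gives the sharp inequality $W\ge\Size_N/\lfloor N/2\rfloor$.

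Section \ref{s:number} answers (Q3) by proving lower bounds for the number of sequences. In the plane we draw a graph on the set of its edge directions, in the spirit of Swanepoel's proof of V\'azsonyi's conjecture \cite{S08}. In space we combine the matrix scaling method for rank bounds \cite{BDWY11,DSW14} with a count of faces of four-dimensional polytopes. The general bound is of order $\sqrt N$, and we do not know whether this order is optimal. Section \ref{s:narrow} answers (Q4).

\medskip\noindent\textbf{Notation.}
$\Ln$ is the principal logarithm, with $\Ln x=\Ln|x|+\ii\pi$ for $x<0$. $\DD_r(z)$ is an open disc, and $\#S$ is the number of elements of $S$. A \emph{conic} is a plane curve of degree at most two; lines and pairs of coplanar lines are included. We write $h(Y)$ for the largest number of centers in one plane and $q(Y)$ for the largest number on one conic. Thus $2\le q(Y)\le h(Y)$.

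\section{Resonances as zeros of a determinant}

For $s\in\CC$ define the $N\times N$ matrices
\[
G(s)_{ij}=\frac{e^{sd_{ij}}}{d_{ij}}\quad(i\ne j),\qquad G(s)_{ii}=0,\qquad A=\diag(4\pi a_j).
\]
The resolvent $(H_{a,Y}-z^2)^{-1}$ is given by a Krein-type formula containing the inverse of $\Gamma_{a,Y}(z)=(4\pi)^{-1}(A-\ii zI-G(\ii z))$, see \cite{AGHH12,AK17}. As in \cite{LL17,AK19}, $\Sigma(H_{a,Y})$ is the multiset of zeros of $\det\Gamma_{a,Y}$. Equivalently, it consists of the numbers $k=-\ii s$, where $s$ runs through the zeros of
\[
F(s):=\det\bigl(sI+G(s)-A\bigr).
\]

An \emph{exponential sum} is a finite sum $\sum b_\beta e^{\beta s}$ with distinct real \emph{frequencies} $\beta$ and nonzero complex coefficients. Its \emph{degree} is the largest frequency, and the zero sum has degree $-\infty$. If such a sum is $O(e^{Ls})$ as $s\to+\infty$ along $\RR$, its degree is at most $L$. If it is $o(e^{Ls})$, its degree is less than $L$. For a square matrix $X$, let $e_m(X)$ be the sum of its principal minors of order $m$, with $e_0=1$. Then $\det(wI+X)=\sum_mw^{N-m}e_m(X)$.

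For real $x\ne0$, the solutions of $we^w=x$, with multiplicities, are the values $\LW_n(x)$, $n\in\ZZ$, of the branches of the Lambert function. By \cite{CGHJK96},
\begin{equation}\label{e:Lambert}
\LW_n(x)=2\pi\ii n+\Ln x-\Ln(2\pi\ii n)+O(|n|^{-1}\Ln|n|),\qquad|n|\to\infty.
\end{equation}

We also use duality for the assignment problem \cite[Chapter 17]{Sch03}: for every real square matrix $(w_{ij})$,
\begin{equation}\label{e:dual}
\max_\sigma\sum_iw_{i\sigma(i)}=\min\Bigl\{\sum_iu_i+\sum_jv_j\ :\ u_i+v_j\ge w_{ij}\text{ for all }i,j\Bigr\}.
\end{equation}
For optimal $\sigma$, $u$, $v$ one has $u_i+v_{\sigma(i)}=w_{i\sigma(i)}$ for all $i$.

\section{Asymptotic sequences of resonances}

\subsection{Growth of the eigenvalues of $G$}

\begin{lem}\label{l:eig}
There are numbers $\ell_1\ge\dots\ge\ell_N\ge0$ and real $c_1,\dots,c_N$, with $c_j\ne0$ whenever $\ell_j>0$, such that the suitably numbered eigenvalues of $G(s)$ satisfy
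\[
\lambda_j(s)=(c_j+o(1))e^{\ell_js},\qquad s\to+\infty .
\]
\end{lem}

\begin{proof}
Let $\beta_m$ and $b_m$ be the degree and the leading coefficient of $e_m(G(s))$. For $\tau\ge0$ put $\Phi(\tau)=\max_m(\beta_m+(N-m)\tau)$. Let $m_-(\tau)$ and $m_+(\tau)$ be the least and the greatest maximizing index. As $s\to+\infty$,
\begin{equation}\label{e:ptau}
e^{-\Phi(\tau)s}\det\bigl(we^{\tau s}I+G(s)\bigr)\to p_\tau(w):=\sum b_mw^{N-m},
\end{equation}
where the sum is over the maximizing indices. By Hurwitz's theorem, $m_-(\tau)$ of the numbers $-\lambda_j(s)e^{-\tau s}$ tend to infinity, and the others tend to the roots of $p_\tau$. Exactly $m_+(\tau)-m_-(\tau)$ of these roots are nonzero.

The function $\Phi$ is convex and piecewise linear. Its slope increases by $m_+(\tau)-m_-(\tau)$ at $\tau>0$, and goes from $N-m_-(0)$ to $N$. So the positive breakpoints account for $m_-(0)$ eigenvalues, and the other $N-m_-(0)$ eigenvalues converge. All limits are real because $G(s)$ is real symmetric.
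\end{proof}

Put
\[
\rho=\rho(Y):=\#\{j:\ell_j>0\},\qquad L_m:=\ell_1+\dots+\ell_m,\qquad L_0:=0 .
\]
Writing the determinant in \eqref{e:ptau} as $\prod_j(we^{\tau s}+\lambda_j(s))$, we obtain
\begin{equation}\label{e:Phi}
\Phi(\tau)=\sum_{j=1}^N\max(\ell_j,\tau),\qquad
p_\tau(w)=w^{\#\{j:\,\ell_j<\tau\}}\prod_{\ell_j=\tau}(w+c_j)\prod_{\ell_j>\tau}c_j .
\end{equation}
The $j$-th largest singular value of $G(s)$ is of exact order $e^{\ell_js}$ for $j\le\rho$ and is bounded for $j>\rho$. Passing to a submatrix does not increase singular values. Hence, for $Y'\subset Y$,
\begin{equation}\label{e:mono}
\ell_j(Y')\le\ell_j(Y)\quad(j\le\#Y'),\qquad\rho(Y')\le\rho(Y).
\end{equation}

\subsection{The structure of the set of resonances}

\begin{thm}\label{t:main}
Let $Y$ be any set of $N\ge2$ centers, and let $\rho$, $\ell_j$, $c_j$ be as above. There is $\varepsilon=\varepsilon(Y)\in(0,1)$ such that the following holds for every $a\in\CC^N$.
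\begin{itemize}
\item[(i)] With multiplicities, $\Sigma(H_{a,Y})$ is the union of exactly $N-\rho$ points and $\rho$ sequences $\{k_{j,n}\}_{n\in\ZZ}$, $1\le j\le\rho$, such that
\begin{equation}\label{e:new}
k_{j,n}=\frac{\ii}{\ell_j}\,\LW_n(c_j\ell_j)+O(|n|^{-\varepsilon}),\qquad|n|\to\infty .
\end{equation}
\item[(ii)] For $m\le\rho$, the sum $\ell_1+\dots+\ell_m$ is the largest degree of a minor of $G(s)$ of order $m$. The effective size is $W(a,Y)=L_\rho$. It is the largest degree of a minor of any order, and $\rho$ is the least order at which this degree occurs.
\item[(iii)] The number of sequences satisfies
\[
N\ \ge\ \rho\ \ge\ \max\Bigl\{\frac{h(Y)}{15},\ \frac{N}{108\,q(Y)}\Bigr\}\ \ge\ \frac{\sqrt N}{41}.
\]
\end{itemize}
\end{thm}

By \eqref{e:Lambert}, formula \eqref{e:new} is equivalent to
\begin{equation}\label{e:expl}
\ell_jk_{j,\mp t}=\pm2\pi t-\ii\Ln t\mp\pi/2-\ii\Ln(2\pi/\ell_j)+\ii\Ln c_j+O(t^{-\varepsilon}).
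\end{equation}
Comparison with \eqref{e:old} gives the following.

\begin{cor}\label{c:indep}
For every $Y$, the parameters $M$, $\mu_n$, $r_n$, $\omega_{n,j}$ and the effective size $W(Y):=W(a,Y)$ do not depend on $a$. The $\mu_n$ are the distinct numbers among $1/\ell_1,\dots,1/\ell_\rho$, and the $r_n$ are their multiplicities. The $\omega_{n,j}$ are the corresponding $c_j$, so they are real. Adding a center decreases neither $W$ nor $\sum r_n=\rho$.
\end{cor}

Statement (iii) is proved in Section \ref{s:number}.

\begin{proof}[Proof of Theorem \ref{t:main} (i)--(ii)]
Let $\Lambda(s)=\diag(c_1e^{\ell_1s},\dots,c_\rho e^{\ell_\rho s},0,\dots,0)$ and
\begin{align*}
F_0(s)&:=\det(sI+\Lambda(s))=s^{N-\rho}\prod_{j\le\rho}(s+c_je^{\ell_js}),\\
\mathcal M(s)&:=|s|^{N-\rho}\prod_{j\le\rho}\bigl(|s|+|e^{\ell_js}|\bigr).
\end{align*}
The multiset $Z$ of zeros of $F_0$ consists of $0$, repeated $N-\rho$ times, and the points $-\LW_n(c_j\ell_j)/\ell_j$. We compare $F$ with $F_0$.

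\emph{Step 1: the real half-line.} We have
\[
F-F_0=\sum_{m=1}^Ns^{N-m}R_m(s),\qquad R_m:=e_m(G-A)-e_m(\Lambda).
\]
The $R_m$ are exponential sums. Their frequencies belong to a finite subset of $[0,\infty)$ that depends only on $Y$. For real $s$, the matrix $G(s)-A$ is orthogonally similar to $\diag(\lambda_j(s))-\wt A(s)$ with $\|\wt A(s)\|=\|A\|$. In a principal minor of order $m$ of the latter matrix, a term containing an entry of $\wt A$ contains at most $m-1$ eigenvalues, with distinct indices. Hence
\[
e_m(G(s)-A)=e_m\bigl(\diag(\lambda_j(s))\bigr)+O(e^{L_{m-1}s}),\qquad s\to+\infty .
\]
By Lemma \ref{l:eig}, $R_m=o(e^{L_ms})$ for $m\le\rho$, and $R_m=O(e^{L_\rho s})$ for $m>\rho$. So the degree of $R_m$ is less than $L_m$ in the first case and at most $L_\rho$ in the second.

\emph{Step 2: the complex plane.} Let $|s|\ge1$. Note that $\mathcal M(s)\ge|s|^{N-m}|e^{L_ms}|$ for $0\le m\le\rho$. Therefore, for $1\le m\le\rho$ and $0\le\theta\le1$,
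\[
|s^{N-m}e^{\theta L_ms}|=|s|^{-m(1-\theta)}\bigl(|s|^N\bigr)^{1-\theta}\bigl(|s|^{N-m}|e^{L_ms}|\bigr)^{\theta}\le|s|^{-m(1-\theta)}\mathcal M(s).
\]
By Step 1, the terms of $F-F_0$ with $m\le\rho$ are of this form with $\theta<1$. The terms with $m>\rho$ are $O(|s|^{-1}\mathcal M(s))$, by the same inequality used with the index $\rho$. Thus, for some $\eta=\eta(Y)\in(0,1]$,
\begin{equation}\label{e:upper}
|F(s)-F_0(s)|\le C|s|^{-\eta}\mathcal M(s),\qquad|s|\ge1 .
\end{equation}

\emph{Step 3: a lower bound for $F_0$.} Let $f(s)=s+ce^{\ell s}$ with $c\ne0$, $\ell>0$, and put $\delta=|f(s)|/(|s|+|e^{\ell s}|)$. If $\delta$ is small, then $ce^{\ell s}=-s(1+O(\delta))$. Consequently
\[
f(s+w)/s=-\ell w+O\bigl(\delta+|w|^2+|w/s|\bigr),\qquad|w|\le1.
\]
For large $|s|$, Rouch\'e's theorem gives a zero of $f$ within distance $O(\delta)$ of $s$. Applying this to each factor of $F_0$, we get for large $|s|$
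\begin{equation}\label{e:lower}
|F_0(s)|\ge C^{-1}\min\{1,\dist(s,Z)\}^N\mathcal M(s).
\end{equation}

\emph{Step 4: matching the zeros.} Put $\varepsilon=\eta/(2N)$. Let $U$ be the union of $\DD_R(0)$ and the discs $\DD_{|\zeta|^{-\varepsilon}}(\zeta)$, $\zeta\in Z\setminus\{0\}$. If $R$ is large, then $\dist(s,Z)\ge|s|^{-\varepsilon}/2$ outside $U$. There $|F-F_0|<|F_0|$ by \eqref{e:upper} and \eqref{e:lower}.

By \eqref{e:Lambert}, a unit disc contains a bounded number of points of $Z$. Hence all components of $U$ are bounded, and a component containing a large $\zeta\in Z$ has diameter $O(|\zeta|^{-\varepsilon})$. By Rouch\'e's theorem, $F$ and $F_0$ have the same number of zeros in each component. Neither vanishes outside $U$. Matching the zeros in each component and multiplying by $-\ii$ proves (i).

By \eqref{e:expl}, the $j$-th sequence has $\ell_jR/\pi+O(1)$ terms in $\DD_R(0)$. So $W(a,Y)=L_\rho$. For real $s$, the sum of the squares of all minors of $G(s)$ of order $m$ equals $\sum_{\#J=m}\prod_{j\in J}\lambda_j(s)^2$, by the Cauchy--Binet formula. This sum is of exact order $e^{2L_ms}$ for $m\le\rho$ and is $O(e^{2L_\rho s})$ for $m>\rho$. This proves (ii).
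\end{proof}

The proof does not use that $A$ is diagonal. It applies to any constant complex matrix $A$.

\section{The parameters and the geometry of $Y$}\label{s:geom}

\subsection{A criterion for the absence of cancellations}

For $\tau\ge0$ put
\[
V(\tau):=\max_{m\in\{0,2,3,\dots,N\}}\bigl(\Size_m+(N-m)\tau\bigr).
\]
Inserting a fixed point into a nontrivial cycle does not shorten the cycle, so $V(0)=\Size_N$.

Consider closed balls with centers $y_j$ and radii $u_j\ge\tau/2$ such that every two of them meet. Choose radii with the least possible sum. Apply \eqref{e:dual} with $w_{ij}=d_{ij}$ for $i\ne j$ and $w_{ii}=\tau$, and replace $u$ and $v$ by their average. This gives $2\sum u_j=V(\tau)$.

Define the \emph{contact matrix} $T$ by $T_{ij}=1/d_{ij}$ if $i\ne j$ and $u_i+u_j=d_{ij}$, and by $T_{ij}=0$ otherwise. Let $E$ be the diagonal matrix with $E_{jj}=1$ if $u_j=\tau/2$, and $E_{jj}=0$ otherwise.

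\begin{thm}\label{t:balls}
For every $\tau\ge0$ and every choice of minimizing radii,
\[
\sum_{j=1}^N\max(\ell_j,\tau)\le V(\tau),
\]
with equality if and only if $\det(T+wE)\not\equiv0$ as a polynomial in $w$. In the case of equality this polynomial is $p_\tau(w)$ from \eqref{e:Phi}. In particular, $Y$ is non-Weyl if and only if $\det(T+wE)\equiv0$ for $\tau=0$.
\end{thm}

\begin{proof}
Let $D=\diag(u_j)$. As $s\to+\infty$,
\[
e^{-sD}\bigl(we^{\tau s}I+G(s)\bigr)e^{-sD}\to T+wE .
\]
So $e^{-V(\tau)s}\det(we^{\tau s}I+G(s))\to\det(T+wE)$. Compare this with \eqref{e:ptau} and \eqref{e:Phi}, where $p_\tau\not\equiv0$. For $\tau=0$ the two sides of the inequality are $W(Y)$ and $\Size_N$.
\end{proof}

Thus the $1/\mu_n$ are the positive breakpoints of $V$ whenever equality holds for all $\tau$.

\subsection{The range of the effective size}

\begin{thm}\label{t:range}
For every $Y$,
\[
\frac{\Size_N}{\lfloor N/2\rfloor}\le W(Y)\le\Size_N .
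\]
The constant $1/\lfloor N/2\rfloor$ is the best possible for each $N$. In particular, non-Weyl configurations exist for every $N\ge4$.
\end{thm}

\begin{proof}
The upper bound is known \cite{LL17}, and $W=\Size_2$ for $N=2$. Let $N\ge3$. A principal minor of $G$ of order three is a single term $2G_{ij}G_{jk}G_{ki}$. So $W\ge\Size_3$ by Theorem \ref{t:main} (ii).

Cycles with two or three elements have length at most $\Size_3$. In a longer cycle, replace $i\to j\to k\to l$ by $i\to l$. The length decreases by
\[
d_{ij}+d_{jk}+d_{kl}-d_{il}\le d_{ij}+d_{jk}+d_{ki}\le\Size_3 .
\]
By induction, a cycle with $m$ elements has length at most $\lfloor m/2\rfloor\Size_3$. Hence $\Size_N\le\lfloor N/2\rfloor\Size_3\le\lfloor N/2\rfloor W$.

For sharpness we extend the four-point example of \cite{LL17}. Put $n=\lfloor N/2\rfloor$. Take $n$ centers on the circle $\{x_1^2+x_2^2=1,\ x_3=0\}$ within distance $\delta$ of $(1,0,0)$. Take the other centers on the $x_3$-axis within distance $\delta$ of the origin. Then $\Size_N\ge2n$. Each point of the axis is equidistant from all points of the circle. So $G(s)$ is the sum of a matrix of rank two and a block diagonal matrix of norm $O(e^{2\delta s})$. Hence $\ell_j\le2\delta$ for $j\ge3$, while $\ell_2\le\ell_1\le1+2\delta$. Thus $W\le2+2N\delta$, and we let $\delta\to0$.
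\end{proof}

\subsection{Examples}

\begin{ex}[The $m$-sizes do not determine the $\mu_n$]
Let $p_1,p_2,p_3$ be the sides of an acute triangle. There is a tetrahedron with $d_{12}=d_{34}=p_1$, $d_{13}=d_{24}=p_2$, $d_{14}=d_{23}=p_3$. With $g_i=e^{p_is}/p_i$, the eigenvalues of $G(s)$ are
\[
g_1+g_2+g_3,\quad g_1-g_2-g_3,\quad g_2-g_1-g_3,\quad g_3-g_1-g_2 .
\]
The choices $p=(1,1,\frac12)$ and $p=(1,\frac34,\frac34)$ both give $\Size_2=2$, $\Size_3=\frac52$, $\Size_4=4$. However, $(\ell_j)=(1,1,\frac12,\frac12)$ for the first and $(\ell_j)=(1,1,1,1)$ for the second.
\end{ex}

\begin{ex}[Centrally symmetric sets]
Let $Y=-Y$, and let $\tau>0$ differ from all the numbers $2|y_j|$. The radii $u_j=\max(|y_j|,\tau/2)$ are minimizing. Indeed, $2\sum u_j$ is attained by the permutation that sends $y_j$ to $-y_j$ if $2|y_j|>\tau$ and fixes the other centers.

Contacts occur exactly between centers with $2|y_j|>\tau$ lying on opposite rays. So $T+wE$ is a direct sum of $wI$ and blocks $\bigl(\begin{smallmatrix}0&C\\C&0\end{smallmatrix}\bigr)$ with nonsingular Cauchy matrices $C=[1/(|y_i|+|y_j|)]$. Theorem \ref{t:balls} gives $\sum\max(\ell_j,\tau)=\sum\max(2|y_j|,\tau)$. Hence the $\ell_j$ are the numbers $2|y_j|$, and $Y$ is of Weyl type.
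\end{ex}

\section{The number of asymptotic sequences}\label{s:number}

In this section we prove Theorem \ref{t:main} (iii).

\subsection{Reduction to the rank of a bipartite graph}

Take disjoint sets $P,Q\subset Y$ with $n=\lfloor N/2\rfloor\ge N/3$ points each. By \eqref{e:dual}, there are real numbers $u_x$, $x\in P$, and $v_y$, $y\in Q$, such that
\begin{equation}\label{e:uv}
u_x+v_y\ge|x-y|\qquad(x\in P,\ y\in Q),
\end{equation}
and the pairs with equality contain a perfect matching. These pairs are the edges of a bipartite graph $\mathcal G$. We write $\Nb(x)$ and $\Nb(y)$ for neighborhoods in $\mathcal G$. Let $B$ be the $P\times Q$ matrix with entries $1$ on edges and $0$ elsewhere. Put $\wt B_{xy}=B_{xy}/|x-y|$.

\begin{lem}\label{l:rank}
$\rho\ge\rank\wt B\ge\frac12\rank B$.
\end{lem}

\begin{proof}
Let $D_u=\diag(u_x)$ and $D_v=\diag(v_y)$. The $P\times Q$ submatrix of $G(s)$ equals $e^{sD_u}(\wt B+o(1))e^{sD_v}$. By \eqref{e:uv}, $\min u_x+\min v_y>0$. So at least $\rank\wt B$ singular values of this submatrix tend to infinity, and the same holds for $G(s)$. The second inequality follows from $B=D_u\wt B+\wt BD_v$.
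\end{proof}

\begin{prop}\label{p:plane}
If $Y$ lies in a plane, then $\rank\wt B\ge n/5$.
\end{prop}

\begin{prop}\label{p:space}
For every $Y$, $\rank B\ge n/(18\,q(Y))$.
\end{prop}

These propositions imply Theorem \ref{t:main} (iii). Proposition \ref{p:plane}, applied to a largest coplanar subset of $Y$, gives $\rho\ge h(Y)/15$ by Lemma \ref{l:rank} and \eqref{e:mono}. Proposition \ref{p:space} gives $\rho\ge N/(108\,q(Y))$. Since $q(Y)\le h(Y)$, the product of the two bounds is at least $N/1620>N/41^2$.

\subsection{Proof of Proposition \ref{p:plane}}

Identify the plane with $\RR^2$. The \emph{direction} of an edge $xy$ is $(x-y)/|x-y|$. Let $\Omega$ be the set of directions of all edges. Introduce the affine functions
\[
g_x(\omega)=u_x-\omega\cdot x,\qquad f_y(\omega)=v_y+\omega\cdot y .
\]
For a unit vector $\omega$, \eqref{e:uv} gives $g_x(\omega)+f_y(\omega)\ge0$. Equality holds exactly when $xy$ is an edge of direction $\omega$.

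Hence the edges of direction $\omega\in\Omega$ form a complete bipartite \emph{block} $P_\omega\times Q_\omega$, where $P_\omega$ and $Q_\omega$ are the sets of minimizers of $g_x(\omega)$ and $f_y(\omega)$. The points of a block lie on one line, with $Q_\omega$ preceding $P_\omega$ in the direction $\omega$. The corresponding submatrix of $\wt B$ is the Cauchy matrix $[1/(\omega\cdot x-\omega\cdot y)]$. All its square submatrices are nonsingular.

Let $(x_\omega,y_\omega)$ be the closest pair in the block, and call the other points of the block \emph{private}. \emph{A private point has no edges of another direction.} Indeed, let $y\in Q_\omega\setminus\{y_\omega\}$. Then $v_y=v_{y_\omega}+|y-y_\omega|$. For any edge $x'y$,
\[
|x'-y|=u_{x'}+v_{y_\omega}+|y-y_\omega|\ge|x'-y_\omega|+|y_\omega-y|.
\]
So $y_\omega$ lies on the segment $[y,x']$, and this edge has direction $\omega$. The argument for $P_\omega$ is the same.

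\emph{The graph $\mathcal H$ with edges $x_\omega y_\omega$, $\omega\in\Omega$, is planar.} To see this, put $\Omega_y=\{\omega:y_\omega=y\}$. For $y\ne y'$ the sets $\Omega_y$ and $\Omega_{y'}$ are disjoint. The nonconstant affine function $f_y-f_{y'}$ is nonpositive on the first and nonnegative on the second. If a chord with ends in $\Omega_y$ crossed a chord with ends in $\Omega_{y'}$, this function would vanish on both chords, which is impossible. So the sets $\Omega_y$ have disjoint convex hulls in the closed unit disc. We can therefore draw disjoint stars in the disc, one for each $y$, with ends at the points of $\Omega_y$. Do the same for the points $x$ in a second disc. Gluing the discs along the circle embeds $\mathcal H$ in a sphere.

Now take a perfect matching of $\mathcal G$. Its edges of direction $\omega$ cover all private points of that block. Rearrange them within the block so that as many as possible join two private points. Let $m$ be the total number of matching edges that join two private points. Their ends index a block diagonal submatrix of $\wt B$ with Cauchy blocks. So $\rank\wt B\ge m$.

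Delete these $2m$ points. The private points left in a block lie on one side of it and are matched to $x_\omega$ or to $y_\omega$. So there is at most one of them, and it now has degree one. The remaining graph is therefore $\mathcal H$ with some pendant edges. It is planar and has a perfect matching with $n-m$ edges. Contract these edges and apply the four color theorem. A largest color class gives a nonsingular diagonal submatrix of $\wt B$ of order at least $(n-m)/4$. Thus $\rank\wt B\ge\max\{m,(n-m)/4\}\ge n/5$. \qed

\subsection{Proof of Proposition \ref{p:space}}

Write $q=q(Y)$. We first bound the sizes of common neighborhoods.

\begin{lem}\label{l:poly}
Let $S\subset\RR^4$ consist of $m$ points, at most $q$ of them on any line. Then $\sum_\Pi\#(S\cap\Pi)^2\le7qm^2$, where $\Pi$ runs through the supporting hyperplanes of $S$ that are affinely spanned by points of $S$.
\end{lem}

\begin{proof}
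If the convex hull of $S$ has dimension less than four, there is at most one such $\Pi$. Otherwise the $\Pi$ are the facet hyperplanes of a $4$-polytope. We count the triples $(p,p',\Pi)$ with $p,p'\in S\cap\Pi$.

If the smallest face containing $p$ and $p'$ has dimension at least two, it lies in at most two facets. Such triples number at most $2m^2$.

In every other triple, $p$ and $p'$ lie on a common edge $e\subset\Pi$ of the polytope. Let $\nu(e)$ be the number of facets containing $e$. The number of these triples is at most
\[
\sum_e\nu(e)\,\#(S\cap e)^2\le q\sum_{p\in S}\sum_{e\ni p}\nu(e).
\]
If $p$ is a vertex, its vertex figure is a $3$-polytope with fewer than $m$ vertices, whose degrees are the numbers $\nu(e)$, $e\ni p$. By Euler's formula their sum is at most $6m$. If $p$ is not a vertex, it lies on at most one edge, so the same bound holds. The total is at most $(2+6q)m^2\le7qm^2$.
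\end{proof}

\begin{lem}\label{l:codeg}
Let $x\in P$ and $S\subset\Nb(x)$. Put $m_{x'}=\#(S\cap\Nb(x'))$ for $x'\in P$. Then
\[
\sum_{x':\,m_{x'}>q}m_{x'}^2\le8q\,(\#S)^2 .
\]
\end{lem}

\begin{proof}
Move the origin to $x$, and shift $u$ and $v$ by opposite constants so that $u_x=0$. Then $v_y=|y|$ on $S$. The map $\iota(y)=(y/|y|,1/|y|)$ is injective and takes values in the cylinder $\mathbb S^2\times\RR\subset\RR^4$. Three collinear points of the cylinder lie on a generator, so their preimages are collinear. Hence at most $q$ points of $\iota(S)$ lie on a line.

For $x'\ne x$ put $w_{x'}=u_{x'}^2-|x'|^2$, and consider the nonconstant affine function
\[
\psi_{x'}(\theta,t)=2x'\cdot\theta+w_{x'}t+2u_{x'},\qquad(\theta,t)\in\RR^3\times\RR .
\]
For $y\in S$ we have $|y|\,\psi_{x'}(\iota(y))=(u_{x'}+|y|)^2-|x'-y|^2$. By \eqref{e:uv} this is nonnegative, and it vanishes exactly for $y\in\Nb(x')$. Assume from now on that $m_{x'}>q$.

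\emph{The set $\iota(S\cap\Nb(x'))$ spans the hyperplane $\psi_{x'}=0$.} Otherwise the vectors $(y,1,|y|)$, $y\in S\cap\Nb(x')$, span a space of dimension at most three. Then these $y$ are collinear, or they span a plane and $|y|$ agrees on them with an affine function $\varphi$. In the second case they lie on the conic $|y|^2=\varphi(y)^2$ in that plane. Both cases contradict $m_{x'}>q$.

\emph{Different $x'$ give different hyperplanes.} Suppose $\psi_{x''}=\lambda\psi_{x'}$ with $\lambda\ne0,1$. Then $(x'',u_{x''})=\lambda(x',u_{x'})$, so $\lambda w_{x'}=w_{x''}=\lambda^2w_{x'}$. Hence $w_{x'}=0$, that is, $|u_{x'}|=|x'|$. But then $\psi_{x'}(\iota(y))$ vanishes only for $y$ on one ray, again contradicting $m_{x'}>q$.

By Lemma \ref{l:poly}, the points $x'\ne x$ contribute at most $7q(\#S)^2$. The point $x'=x$ contributes at most $(\#S)^2$.
\end{proof}

A nonnegative square matrix whose support contains a perfect matching can be made arbitrarily close to doubly stochastic by positive scalings of its rows and columns \cite{SK67}. So, given $\delta\in(0,1)$, there are $\alpha_x,\gamma_y>0$ such that all row and column sums of $(\alpha_x\gamma_yB_{xy})$ lie in $[1-\delta,1+\delta]$. We write $\alpha(S)$ and $\gamma(S)$ for the sums of these weights over a set $S$.

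Put $X=(\sqrt{\alpha_x\gamma_y}\,B_{xy})$ and $\Nb_{xx'}=\Nb(x)\cap\Nb(x')$. Then
\[
\tr XX^\top\ge(1-\delta)n,\qquad\tr\bigl((XX^\top)^2\bigr)=\sum_{x,x'}\alpha_x\alpha_{x'}\,\gamma(\Nb_{xx'})^2 .
\]
Let $t_{xx'}$ be the $\gamma$-weight of $\Nb_{xx'}$ after its $q$ heaviest elements are removed, with $t_{xx'}=0$ if $\#\Nb_{xx'}\le q$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:split}
\gamma(\Nb_{xx'})^2\le2q\sum_{y\in\Nb_{xx'}}\gamma_y^2+2t_{xx'}^2 .
\end{equation}
The first term contributes to the trace at most
\[
2q\sum_y\bigl(\gamma_y\,\alpha(\Nb(y))\bigr)^2\le2q(1+\delta)^2n .
\]
For the second term, fix $x$ and put $S_\xi=\{y\in\Nb(x):\gamma_y>\xi\}$. Then
\[
t_{xx'}=\int_0^\infty\max\bigl\{\#(S_\xi\cap\Nb(x'))-q,\,0\bigr\}\,d\xi .
\]
Minkowski's inequality and Lemma \ref{l:codeg} give
\[
\Bigl(\sum_{x'}t_{xx'}^2\Bigr)^{1/2}\le\sqrt{8q}\int_0^\infty\#S_\xi\,d\xi=\sqrt{8q}\;\gamma(\Nb(x)).
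\]
Since $t_{xx'}=t_{x'x}$ and $2\alpha_x\alpha_{x'}\le\alpha_x^2+\alpha_{x'}^2$, the second term of \eqref{e:split} contributes at most
\[
2\sum_x\alpha_x^2\sum_{x'}t_{xx'}^2\le16q\sum_x\bigl(\alpha_x\,\gamma(\Nb(x))\bigr)^2\le16q(1+\delta)^2n .
\]
Therefore
\[
\rank B=\rank XX^\top\ge\frac{(\tr XX^\top)^2}{\tr\bigl((XX^\top)^2\bigr)}\ge\frac{(1-\delta)^2}{(1+\delta)^2}\cdot\frac{n}{18q}.
\]
Letting $\delta\to0$ completes the proof of Proposition \ref{p:space} and of Theorem \ref{t:main}. \qed

\section{Narrow resonances and symmetries}\label{s:narrow}

Put $d=\diam Y$. The sequences closest to $\RR$ are those with $\ell_j=d$. Their number is $r^\narrow(Y)$, and their total density is $r^\narrow(Y)\,d/\pi$. Let $\mathcal A$ be the adjacency matrix of the \emph{diameter graph} of $Y$, in which $y_i$ and $y_j$ are joined when $d_{ij}=d$.

\begin{prop}\label{p:narrow}
$r^\narrow(Y)=\rank\mathcal A$. The corresponding $c_j$ are the nonzero eigenvalues of $\mathcal A/d$.
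\end{prop}

\begin{proof}
This follows from Lemma \ref{l:eig}, since $e^{-ds}G(s)\to\mathcal A/d$ as $s\to+\infty$.
\end{proof}

The next theorem shows that the answer to (Q4) depends on the irreducibility of the group, not on its order.

\begin{thm}\label{t:sym}
Let $\Gr$ be a finite group of isometries of $\RR^3$.
\begin{itemize}
\item[(i)] If $\Gr$ has no invariant line, then $r^\narrow(Y)\ge4$ for every $\Gr$-invariant $Y$. The regular tetrahedron gives equality.
\item[(ii)] If $\Gr$ has an invariant line, then every $\Gr$-invariant finite set can be enlarged by two points to a $\Gr$-invariant set $Y$ with $r^\narrow(Y)=2$.
\end{itemize}
\end{thm}

\begin{proof}
Place the origin at a fixed point of $\Gr$.

(i) The action on $\RR^3$ is irreducible, and the origin is its only fixed point. So the origin is the center of the smallest ball containing $Y$. Jung's theorem gives $|y_j|^2\le3d^2/8$. Hence, for every edge of the diameter graph,
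\[
2\,y_i\cdot y_j=|y_i|^2+|y_j|^2-d^2<0 .
\]
The symmetric $3\times3$ matrix $\sum_{i,j}\mathcal A_{ij}\,y_iy_j^\top$ thus has negative trace. It commutes with $\Gr$, so it is a negative multiple of the identity. Therefore the quadratic form of $\mathcal A$ is negative on the vector $(\xi\cdot y_j)_{j=1}^N$ for every $\xi\in\RR^3\setminus\{0\}$, and $\mathcal A$ has at least three negative eigenvalues. Since $\tr\mathcal A=0$, it also has a positive one. For the regular tetrahedron, $\mathcal A$ has eigenvalues $3,-1,-1,-1$.

(ii) Let $e$ be a unit vector parallel to the invariant line. The pair $\{Re,-Re\}$ is $\Gr$-invariant. For large $R$ it is the only diameter of the enlarged set, so $\rank\mathcal A=2$.
\end{proof}

\section{Discussion}

Statements (i) and (ii) of Theorem \ref{t:main} describe the sequences for all $a$ and $Y$. Statement (iii) has the optimal order $N$ when a fixed proportion of the centers is coplanar, and when $q(Y)$ is bounded. The latter case includes all sets with no four coplanar points.

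We have not been able to prove or disprove that $\rho(Y)\ge cN$ for all $Y\subset\RR^3$ with an absolute constant $c>0$. Proposition \ref{p:space} cannot give this by itself, because the factor $1/q(Y)$ in it is necessary. If $P$ lies on a circle and $Q$ on its axis, then $B$ and $\wt B$ have rank one. A linear bound would need either a choice of $P$ and $Q$ that avoids such blocks, or control of the terms of $G(s)$ beyond the leading ones.

\end{document}
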